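\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\un}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}

\title[The noncommutative martingale convexity inequality]
{A short proof of the noncommutative martingale convexity inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ricard and Xu proved that a weight preserving conditional expectation $\E$ on a
von Neumann algebra $\M$ satisfies
\[
\|x\|_p^2\ge\|\E(x)\|_p^2+(p-1)\|x-\E(x)\|_p^2,\qquad x\in L_p(\M),\ 1<p\le2,
\]
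and the opposite inequality for $2<p<\infty$. We derive this from one
application of the three lines theorem and an integration along a segment.
The proof uses no second derivative, no approximation by invertible operators
and no reduction to finite algebras. It also gives the best Lipschitz constant
of the Mazur map from the unit ball of $L_2(\M)$ to $L_p(\M)$, $1<p\le2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\M$ is a von Neumann algebra, $\phi$ is a normal semifinite
faithful weight on it, and $L_p(\M)$ is the corresponding Haagerup space
\cite{px,terp}. Consider a von Neumann subalgebra $\N$ on which $\phi$ remains
semifinite and which is globally invariant under the modular group
$\sigma^\phi$. Then $\N$ is the range of a $\phi$-preserving conditional
expectation $\E$, which induces a contractive projection of $L_p(\M)$ onto
$L_p(\N)$ for $1\le p<\infty$. Our purpose is to give a simple proof of the
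main theorem of Ricard and Xu \cite{rx}.

\begin{thm}\label{main}
For $1<p\le2$ and $x\in L_p(\M)$,
\begin{equation}\label{conv}
\|x\|_p^2\ge\|\E(x)\|_p^2+(p-1)\|x-\E(x)\|_p^2 .
\end{equation}
The opposite inequality holds for $2<p<\infty$.
\end{thm}

Ricard and Xu obtain \eqref{conv} from the next statement, which they extended
to all von Neumann algebras after Ball, Carlen and Lieb \cite{bcl} had proved
it for the Schatten classes. Here it will be a consequence of
Theorem~\ref{main}.

\begin{thm}\label{bcl}
For $1<p\le2$ and $x,y\in L_p(\M)$,
\begin{equation}\label{two}
\|x+y\|_p^2+\|x-y\|_p^2\ge2\|x\|_p^2+2(p-1)\|y\|_p^2 .
\end{equation}
The opposite inequality holds for $2<p<\infty$.
\end{thm}

The constant $p-1$ cannot be improved, even for $\M=\mathbb C^2$. Its exact
value is needed in the applications to hypercontractivity \cite{cl,rx}.

The proofs in \cite{bcl,rx} estimate the second derivative of
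$t\mapsto\|a+tb\|_p^p$ at an invertible operator by means of integral
representations and operator convexity. In \cite{rx}, invertibility is then
removed with spectral cut-offs, a pseudo-derivative and a diffuse perturbation,
and general algebras are reached through Haagerup's reduction theorem
\cite{hjx}. The simplest complete proof that we know, and the closest to ours,
is that of Z.~Xu and T.~Zhang \cite{xz}. They express the second derivative by
divided differences and compare it with a negative power of
$b\mapsto|a|^pb+b|a|^p$, which they estimate by interpolation between $L_2$ and
$L_1$. They still have to perturb to invertible operators, approximate by
bounded ones and apply the reduction theorem. For matrices there are two other
routes. Hein\"avaara \cite{h} showed that every real plane in a Schatten class
embeds isometrically in a commutative $L_p$-space, which is a much deeper fact
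than \eqref{two}. Kumar and Meka \cite{km} gave an elementary argument that
covers $p\ge3$ and $p\le3/2$.

We interpolate the difference of two operators directly. Write
$x\pw z=\sgn(x)|x|^z$ and, for self-adjoint $x,y$ in the unit ball of
$L_p(\M)$, consider
\[
\frac{x\pw z-y\pw z}{z},\qquad \frac p2\le\Re z\le p .
\]
On the left edge of the strip we need an $L_2$-norm. This is a commutative
computation, and the denominator makes the bound uniform. On the right edge the
numerator splits like a difference of squares into two terms controlled by the
left edge. The resulting factor $2$ cancels because the denominator has doubled
as well. So the same bound holds on both edges, and therefore at $z=1$, where
the function equals $x-y$. This is the sharp monotonicity of
$x\mapsto x\pw{p-1}$ (Lemma~\ref{key}), and one integration gives \eqref{conv}.
Since only powers of operators occur, the argument takes place in $L_p(\M)$
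itself, whatever the type of $\M$.

To our knowledge this proof of Lemma~\ref{key} is new. The tools are classical.
Complex powers and the three lines theorem give the usual proof of H\"older's
inequality \cite{terp}. Lemma~\ref{joint} is a form of Connes's joint
distribution lemma \cite{co}, of which Marrakchi and de la Salle \cite{ms} gave
a type III version. The scalar estimate \eqref{scalar} is the one behind the
Stroock--Varopoulos inequality \cite{v}. The $2\times2$ matrix trick and the
duality argument are as in \cite{bcl}. The use of the contractivity of $\E$
along a segment, and the passage from Theorem~\ref{main} to Theorem~\ref{bcl},
come from \cite{rx}.

Both theorems are proved in Section~2. Section~3 records a by-product on Mazur
maps.

\section{The proofs}

Unless stated otherwise, $1<p\le2$. We say that $f:\R\to\mathbb C$ has
\emph{degree} $z$ if $f(\lambda s)=\lambda^zf(s)$ for all $\lambda>0$ and
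$s\in\R$. Constants have degree $0$. The functions $|s|^z$ and
$s\pw z=\sgn(s)|s|^z$, both taken to be $0$ at $s=0$, have degree $z$.

We first set up two tools, \eqref{cs} and Lemma~\ref{joint}. For the
$L_p$-spaces of a finite trace $\tr$ both are immediate: \eqref{cs} is
H\"older's inequality, and the lemma holds with
$\mu(A\times B)=\tr(\un_A(x)\un_B(y))$. A reader interested only in that case
can go on to Lemma~\ref{key}.

We recall Haagerup's construction; see \cite[Chapter II]{terp} or
\cite[Section 11]{hiai}. Let $\cR=\M\rtimes_{\sigma^\phi}\R$, with its dual
action $(\theta_r)$ and canonical trace $\tau$. Say that a $\tau$-measurable
operator $a$ has degree $z$ if $\theta_r(a)=\exp(-rz/p)\,a$ for all $r\in\R$.
By definition, $L_p(\M)$ consists of the operators of degree $1$ and $L_1(\M)$
of those of degree $p$. Degrees add under products and are conjugated by
adjoints. If $x=x^*\in L_p(\M)$ and $f$ has degree $z$ with $\Re z\ge0$, then
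$f(x)$ has degree $z$. The space $L_1(\M)$ carries a positive functional $\tr$,
and $\|x\|_p^p=\tr(|x|^p)$. H\"older's inequality and the duality of
$L_p$-spaces hold as usual. For $h\in L_1(\M)^+$,
\begin{equation}\label{def}
\tr(h)=\tau\big(\un_{(1,\infty)}(h)\big)
\qquad\text{and}\qquad
\tau(ehe)=\tr\Big[\Big(\int_\R\theta_r(e)\,dr\Big)h\Big],
\end{equation}
where $e\in\cR$ is any projection for which the integral is bounded, and hence
in $\M$. The second formula restates the definition of $\tr$: the operator $h$
is the density of the weight dual to $\tr(\,\cdot\,h)$.

If the degree of $a$ has real part $p/2$, then $a^*a$ and $aa^*$ lie in
$L_1(\M)$, and $\tr(a^*a)=\tr(aa^*)$ by the first formula in \eqref{def}. We
denote this number by $\|a\|_2^2$. Let $a,b$ be two such operators and let $c$
be a contraction such that the degrees of $a,b,c$ add up to $p$. Then
\begin{equation}\label{cs}
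|\tr(abc)|\le\|a^*\|_2\,\|bc\|_2\le\|a\|_2\,\|b\|_2 .
\end{equation}
The first step is the Cauchy--Schwarz inequality, which applies because $a^*$
and $bc$ have the same degree. The second follows from $bcc^*b^*\le bb^*$.

\begin{lem}\label{joint}
Let $x,y\in L_p(\M)$ be self-adjoint. There is a finite positive measure $\mu$
on $\R^2$ for which $|s|^p+|t|^p$ is integrable and
\[
\tr\big(f(x)g(y)\big)=\tr\big(g(y)f(x)\big)=\int f(s)g(t)\,d\mu(s,t)
\]
whenever $f$ and $g$ have degrees $z$ and $p-z$, with $0\le\Re z\le p$.
\end{lem}

\begin{proof}
Put $I=\{s:0<\log|s|^p\le1\}$, $e=\un_I(x)$ and $e_0=\un_{\{0\}}(x)$. For
$s\ne0$ we have $\int\un_I(\exp(-r/p)s)\,dr=1$, so
$\int\theta_r(e)\,dr=1-e_0$. Thus \eqref{def} gives $\tau(e)<\infty$ and, by
linearity,
\[
\tr(h)=\tau(ehe)+\tr(e_0h),\qquad h\in L_1(\M).
\]
We compute both terms for $h=f(x)g(y)$.

Let $\nu$ be the joint spectral measure, at the vector $e\in L_2(\cR,\tau)$, of
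right multiplication by $x$ and left multiplication by $y$. Thus
$\nu(A\times B)=\tau(e\un_A(x)\un_B(y)e)$. This measure is carried by
$I\times\R$, and $\int|t|^p\,d\nu=\tau(e|y|^pe)\le\|y\|_p^p$. Since $f$ is
bounded on $I$ and $|g(t)|\le C(1+|t|^p)$, the spectral theorem gives
$\tau(ehe)=\int f(s)g(t)\,d\nu$.

Next, $e_0h=f(0)e_0g(y)$. If $f(0)\ne0$, then $z=0$, and so
$g(y)=g(1)y_+^p+g(-1)y_-^p$. Hence in all cases $\tr(h)=\int f(s)g(t)\,d\mu$
with
\[
\mu=\nu+\tr(e_0y_+^p)\,\delta_{(0,1)}+\tr(e_0y_-^p)\,\delta_{(0,-1)} .
\]
The formula for $g(y)f(x)$ follows by taking adjoints.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{key}
Let $x,y\in L_p(\M)$ be self-adjoint with $\|y\|_p\le\|x\|_p$. Then
\[
(p-1)\|x-y\|_p^2\le
\|x\|_p^{2-p}\,\tr\big[(x-y)(x\pw{p-1}-y\pw{p-1})\big].
\]
\end{lem}

\begin{proof}
We may assume that $x\ne y$ and, by homogeneity, that $\|x\|_p=1$. Let
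$\Re w=p/2$, and let $f(s)$ be either $s\pw w$ or $|s|^w$. Then $f$ is locally
absolutely continuous and $|f'(r)|^2=|w|^2|r|^{p-2}$ for $r\neq0$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{scalar}
|f(s)-f(t)|^2\le(s-t)\int_t^s|f'(r)|^2\,dr
=\frac{|w|^2}{p-1}\,(s-t)(s\pw{p-1}-t\pw{p-1}).
\end{equation}
Expand both sides and integrate against the measure of Lemma~\ref{joint},
noting that $\bar f$ has degree $p-w$. We obtain
\begin{equation}\label{L2}
\|x\pw w-y\pw w\|_2\le K|w|,\qquad
\big\||x|^w-|y|^w\big\|_2\le K|w|,
\end{equation}
where $K\ge0$ is given by
\[
K^2=\frac1{p-1}\,\tr\big[(x-y)(x\pw{p-1}-y\pw{p-1})\big].
\]

It remains to deduce from \eqref{L2} that $\|x-y\|_p\le K$. Put
$u=(x-y)/\|x-y\|_p$ and
\[
F(z)=\frac1z\,\tr\big[(x\pw z-y\pw z)\,u\pw{p-z}\big],
\qquad\frac p2\le\Re z\le p .
\]
The point $1$ belongs to this strip, and $F(1)=\|x-y\|_p$. Since
$|s\pw zt\pw{p-z}|\le|s|^p+|t|^p$, Lemma~\ref{joint} for the pairs $(x,u)$ and
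$(y,u)$ shows that $F$ is bounded and continuous on the strip and holomorphic
inside.

If $\Re z=p/2$, then $\|u\pw{p-z}\|_2=1$. So $|F(z)|\le K$ by \eqref{cs} and
\eqref{L2}.

If $\Re z=p$, write $z=2w$. Then $u\pw{p-z}$ is a contraction, and
\[
x\pw{2w}-y\pw{2w}=(x\pw w-y\pw w)\,|x|^w+y\pw w\,\big(|x|^w-|y|^w\big).
\]
The factors $|x|^w$ and $y\pw w$ have $2$-norm at most $1$. So \eqref{cs} and
\eqref{L2} give
\[
|F(z)|\le\frac{K|w|+K|w|}{|2w|}=K .
\]
By the three lines theorem, $F(1)\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the theorem for an arbitrary contractive projection $\E$ on
$L_p(\M)$.

Let $1<p\le2$. Put $a=\E(x)$, $b=x-a$, $x_t=a+tb$ and $N(t)=\|x_t\|_p$. We must
show that
\begin{equation}\label{goal}
N(1)^2-N(0)^2\ge(p-1)\|b\|_p^2 .
\end{equation}
The function $N$ is convex and Lipschitz. Since $\E(x_t)=a$, it has a minimum
at $0$, so it is nondecreasing on $[0,\infty)$. This is our only use of $\E$.
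The map
\[
v\longmapsto2^{-1/p}\begin{pmatrix}0&v\\v^*&0\end{pmatrix}
\]
is a real linear isometry of $L_p(\M)$ into the self-adjoint part of
$L_p(\mathbb M_2\otimes\M)$. It changes neither $N$ nor $\|b\|_p$, so we may
assume that $a$ and $b$ are self-adjoint.

By H\"older's inequality, $\tr(x_rx_t\pw{p-1})\le N(r)N(t)^{p-1}$ for all real
$r$, with equality at $r=t$. The left side is affine in $r$. Hence, at every
$t>0$ where $N$ is differentiable,
\[
\tr\big(b\,x_t\pw{p-1}\big)=N'(t)N(t)^{p-1}\ge0 .
\]
Let $0<s<t$ be two such points. Lemma~\ref{key} for the pair $(x_t,x_s)$ gives,
after division by $t-s$,
\[
(p-1)(t-s)\|b\|_p^2
\le N(t)^{2-p}\Big[\tr\big(b\,x_t\pw{p-1}\big)-\tr\big(b\,x_s\pw{p-1}\big)\Big]
\le N(t)N'(t).
\]
Letting $s\to0$, we get $(N^2)'(t)\ge2(p-1)t\|b\|_p^2$ for almost every $t>0$.
Integration over $[0,1]$ yields \eqref{goal}.

Now let $2<p<\infty$ and let $q$ be the conjugate exponent, so that
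$(p-1)(q-1)=1$. The adjoint $\E^*$ is a contractive projection on $L_q(\M)$.
For $y\in L_q(\M)$,
\[
\tr(xy)=\tr\big[\E(x)\,\E^*(y)\big]+\tr\big[(x-\E(x))(y-\E^*(y))\big].
\]
By the H\"older and Cauchy--Schwarz inequalities, $|\tr(xy)|^2$ is at most
\[
\big(\|\E(x)\|_p^2+(p-1)\|x-\E(x)\|_p^2\big)
\big(\|\E^*(y)\|_q^2+(q-1)\|y-\E^*(y)\|_q^2\big).
\]
The second factor is at most $\|y\|_q^2$ by the first part. Taking the supremum
over $\|y\|_q\le1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bcl}]
Apply Theorem~\ref{main} to $(x+y,x-y)\in L_p(\M\oplus\M)$, with $\E$ the
averaging of the two coordinates. For $1<p\le2$ this gives
\[
\|x\|_p^2+(p-1)\|y\|_p^2
\le\Big(\frac{\|x+y\|_p^p+\|x-y\|_p^p}2\Big)^{2/p}
\le\frac{\|x+y\|_p^2+\|x-y\|_p^2}2 .
\]
For $2<p<\infty$ both inequalities change direction.
\end{proof}

\section{Application to Mazur maps}

The Mazur map $M_{2,p}:L_2(\M)\to L_p(\M)$ sends an element with polar
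decomposition $v|\xi|$ to $v|\xi|^{2/p}$. Ricard \cite{r} proved that it is
Lipschitz on the unit ball when $p\le2$. The argument of Lemma~\ref{key} gives
the constant $2/p$, which is already optimal for $\M=\mathbb C$.

\begin{prop}
Let $1<p\le2$, and let $\xi,\eta$ belong to the unit ball of $L_2(\M)$. Then
\[
\|M_{2,p}(\xi)-M_{2,p}(\eta)\|_p\le\frac2p\,\|\xi-\eta\|_2 .
\]
\end{prop}

\begin{proof}
The Mazur map intertwines the above $2\times2$ matrix embeddings of $L_2(\M)$
and $L_p(\M)$, so we may assume that $\xi$ and $\eta$ are self-adjoint. Put
$x=\xi\pw{2/p}$ and $y=\eta\pw{2/p}$. In place of \eqref{scalar}, use
\[
|f(s)-f(t)|\le\Big|\int_t^s|f'(r)|\,dr\Big|
=\frac{2|w|}p\,\big|s\pw{p/2}-t\pw{p/2}\big| .
\]
By Lemma~\ref{joint}, this gives \eqref{L2} with $K=\frac2p\|\xi-\eta\|_2$. The
rest of the proof of Lemma~\ref{key} uses only \eqref{L2} and
$\|x\|_p,\|y\|_p\le1$. Hence $\|x-y\|_p\le K$.
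\end{proof}

\end{document}
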